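\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\O{\Omega}
\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\pa{\partial}
\def\sx{s_{\rm ex}}
\def\Tx{T_{\rm ex}}
\def\Osc{\operatorname{Osc}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\title{Singular $p$-Laplacian parabolic system in bounded and exterior domains: the range of integrability of $u_t$ and $D^2u$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small We study the Dirichlet problem for the $p$-Laplacian parabolic system in bounded and exterior $C^2$ domains. For every $p\in(1,2)$ and positive times, we bound $D^2u$ in $L^2$ and $u_t$ in $L^q$ for $2\le q\le 2p/(p-2\sqrt{p-1})$. For $p$ in a left neighborhood of $2$ that does not depend on $q$, we prove that $u_t$ is H\"older continuous and that $D^2u$ is bounded in every $L^q$, $2\le q<\infty$. This fails for general $p$: we exhibit a smooth datum for which $u_t$ and $D^2u$ blow up at the extinction time. The example shows that the above dimension-free bound on $q$ is optimal up to an absolute factor.}

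\smallskip\noindent{\bf Keywords:} $p$-Laplacian system, higher regularity, time derivative, extinction.

\smallskip\noindent{\bf Mathematics Subject Classification:} 35K92, 35B65, 35C06.

\section{Introduction}

Let $\O\subset\R^n$, $n\ge2$, be a bounded or exterior $C^2$ domain, and let $1<p<2$. We are concerned with the $\R^N$-valued solution of
\be\label{PF}
\begin{array}{rl}
u_t-\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0&\mbox{in }(0,\infty)\times\O,\\
u=0&\mbox{on }(0,\infty)\times\pa\O,\\
u(0)=u_\circ&\mbox{in }\O.
\end{array}\ee
For $p>\frac{2n}{n+2}$ the gradient is bounded and H\"older continuous up to the boundary, see \cite{DB} and also \cite{Bo}. Less is known about $u_t$ and $D^2u$. The closest result to ours is due to Crispo, Grisanti and Maremonti, who extended \cite{CM}. They prove in \cite[Theorem 1.1]{CGM} that, for $u_\circ\in L^2(\O)$,
\be\label{old}
D^2u\in L^\infty(\ve,T;L^2),\quad u_t\in L^\infty(\ve,T;L^q)\qquad\mbox{if }\ p>\tfrac{2n}{n+2},\ \ 2\le q\le2+\tfrac{4(p-1)}{(2-p)^2}.
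\ee
They also obtain $D^2u\in L^\infty(\ve,T;L^q)$ under conditions that force $p\to2$ as $q\to\infty$, as in the elliptic theory \cite{BC}.

Square integrability of the derivatives of $|\nabla u|^{p-2}\nabla u$ is proved in \cite{CiM} for parabolic problems with $N=1$ or $p\ge2$, and in \cite{BCDM} for elliptic systems with $p>4-2\sqrt2$. For $N=1$ the maximum principle gives the boundedness of $u_t$, see \cite{BeC,HLZ,LLYZ}. This tool is not available for the linearization of the system.

One is led to ask whether $u_t$ and $D^2u$ belong to $L^\infty(\ve,T;L^q(\O))$ for every $p\in(1,2)$ and every $q\in[2,\infty)$. We show that this is true for $p$ close to $2$ and false in general. Set
$$\sx=n\Big(\frac2p-1\Big),\qquad q_*(p)=\frac{2p}{p-2\sqrt{p-1}}=\frac{2p\,(1+\sqrt{p-1})^2}{(2-p)^2}.$$

\begin{theorem}\label{TA}
Let $p\in(1,2)$ and $u_\circ\in L^2(\O)\cap L^s(\O)$, where $2\le s<\infty$ and $s>\sx$. Then $u\in L^\infty(\ve,\infty;W^{1,\infty}(\O)\cap W^{2,2}(\O))$ for every $\ve>0$. Moreover, for $q\in[2,q_*(p)]$ and a.e. $t>0$,
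\be\label{utq}
\|u_t(t)\|_q\le\frac ct\,\|u_\circ\|_2^{\frac2q}\big(t^{-\frac np}\|u_\circ\|_s^s\big)^{\frac{q-2}{q(s-\sx)}}.
\ee
\end{theorem}

If $p>\frac{2n}{n+2}$ one can take $s=2$, and \eqref{utq} then has the same exponents as the estimate in \cite{CGM}. The interval $[2,q_*]$ is longer than the one in \eqref{old} by the factor $(1+\sqrt{p-1})^2/\sqrt{p-1}>4$. Near $p=2$ the link between $p$ and $q$ disappears.

\begin{theorem}\label{TB}
There is $p_0=p_0(n,N)<2$ with the following property. If $p\in(p_0,2)$, $u_\circ\in L^2(\O)$ and $\ve>0$, then $u_t$ is bounded and H\"older continuous in $[\ve,\infty)\times\overline\O$, and
$$D^2u\in L^\infty(\ve,\infty;L^q(\O))\qquad\mbox{for every }q\in[2,\infty).$$
Moreover, $D^2u$ is bounded in $\{t>\ve,\ {\rm dist}(x,\pa\O)>\ve\}$.
\end{theorem}

The sign of $2-p$ matters here. For any $p>2$ the local solution $c_{n,p}t+|x|^{p/(p-1)}$ is not in $W^{2,q}_{\rm loc}$ for large $q$.

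For the negative result we take
\be\label{datum}
\O=B(0,1),\quad N=n,\quad u_\circ(x)=x\,\phi_\circ(|x|),\quad \phi_\circ(r)=\begin{cases}e^{-1/(1-4r^2)}&r<\frac12,\\0&r\ge\frac12.\end{cases}
\ee

\begin{theorem}\label{TC}
In each of the following cases the solution of \eqref{PF}, \eqref{datum} has a finite extinction time $\Tx$, and the conclusion holds for every $\ve\in(0,\Tx)$.
\begin{itemize}
\item[\rm(i)] Let $p\in(1,2)$, $\alpha\in(0,\frac12]$ and $n\ge\frac{16}{\alpha^2(2-p)^2}$. Then $\nabla u\notin L^\infty(\ve,\Tx;C^{0,\gamma}(\overline\O))$ for $\gamma\in(\alpha,1]$. If $q>\frac n{1-\alpha}$, neither $u_t$ nor $D^2u$ belongs to $L^\infty(\ve,\Tx;L^q(\O))$.
\item[\rm(ii)] Let $n\ge3$ and $q>n$. There is $p_1(n,q)>1$ such that $u_t\notin L^\infty(\ve,\Tx;L^q(\O))$ for $p\in(1,p_1)$.
\end{itemize}
\end{theorem}

Thus, for no $p\in(1,2)$ does the boundedness of $u_t$ pass from equations to systems in all dimensions. Also, for fixed $p$, the H\"older exponent of $\nabla u$ tends to zero as $n\to\infty$. Theorem \ref{TA} and Theorem \ref{TC}(i), with $\alpha=\frac12$ and $n=\lceil64(2-p)^{-2}\rceil$, give the following.

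\begin{corollary}
Let $\overline q(p)$ be the supremum of the exponents $q$ such that $u_t\in L^\infty(\ve,T;L^q(\O))$ for all $n$, $N$, $\O$, $u_\circ\in C_0^\infty(\O)$ and $0<\ve<T$. Then
$$\frac2{(2-p)^2}\le q_*(p)\le\overline q(p)\le\frac{130}{(2-p)^2}\qquad\mbox{for every }p\in(1,2).$$
\end{corollary}

We do not compute $p_0$, and we have no counterexample with $p>\frac{2n}{n+2}$. Whether Theorem \ref{TB} holds in that whole range remains open.

Several ingredients are borrowed. Theorem \ref{TA} combines the homogeneity argument of B\'enilan and Crandall \cite{BeC}, an $L^q$-dissipativity condition of the type studied by Cialdea and Maz'ya \cite{CiaM}, and an integration by parts in the manner of Cianchi and Maz'ya \cite{CiM2}.

The main new step in Theorem \ref{TB} is a dichotomy. Either $\nabla u$ decays so fast that $u_t$ is small, or $\nabla u$ stays close to nonzero affine fields at all smaller scales. In the second case the singular coefficient $|\nabla u|^{p-2}$ is under control. The iteration is akin to the propagation of doubling conditions in \cite{LS}. To estimate $D^2u$ we follow its averages across scales, to first order in $2-p$. This idea is used by Lee and Lee \cite{LL} and by Oh \cite{Oh} for scalar $p$-harmonic functions with $p>2$. We need a bound of the opposite sign, valid for systems, see \eqref{sign}. That planar $p$-harmonic functions are $C^2$ for $p<2$ goes back to \cite{IM}.

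Theorem \ref{TC} is suggested by the anomalous extinction of very fast diffusion \cite{K,PZ}, and it uses Sturm's intersection comparison, see \cite{Ga}.

Section \ref{not} collects preliminary facts. Theorem \ref{TA} is proved in Sections \ref{ut} and \ref{L2}, Theorem \ref{TB} in Sections \ref{hol} and \ref{Lq}, and Theorem \ref{TC} in Section \ref{ext}.

\section{Notation and preliminary results}\label{not}

Throughout the paper
$$\eta:=2-p\in(0,1).$$
We write $\|\cdot\|_q$ for the norm of $L^q(\O)$ and $B_\rho(x)$ for balls. For $Z=(t,x)$ we set $Q_\rho(Z)=(t-\rho^2,t)\times B_\rho(x)$. The center is omitted when it is the origin. The mean of $w$ on $D$ is $(w)_D$, and $\Osc(w;D)=\big(|w-(w)_D|^2\big)_D^{1/2}$.

Let $V$ be the completion of $C_0^\infty(\O;\R^N)$ in the norm $\|\psi\|_2+\|\nabla\psi\|_p$. For $u_\circ\in L^2(\O)$, the solution of \eqref{PF} is the gradient flow in $L^2(\O)$ of $\frac1p\|\nabla\psi\|_p^p$ with domain $V$. It is the unique solution given by \cite[Theorems 3.1 and 3.2]{CGM}. In particular $u\in C([0,\infty);L^2)$, and for $0<\ve<T$
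$$u\in L^\infty(\ve,T;V),\qquad u_t\in L^\infty(\ve,T;L^2),\qquad\nabla u_t\in L^2(\ve,T;L^p).$$
For a.e. $t$ the system can be tested with any element of $V$. If $u_\circ\in V$, then also $u\in L^\infty(0,\infty;V)$ and $u_t\in L^2(0,\infty;L^2)$.

The first lemma is classical. We recall its proof.

\begin{lemma}\label{sup}
The norms $\|u(t)\|_r$, $r\ge2$, do not increase. Under the assumptions of Theorem \ref{TA}, $\|u(t)\|_\infty^{s-\sx}\le c\,t^{-n/p}\|u_\circ\|_s^s$.
\end{lemma}

\begin{proof}
Testing with $\min\{|u|,L\}^{r-2}u$ and letting $L\to\infty$ gives
$$\|u(t+\tau)\|_r^r+r\int_t^{t+\tau}\!\!\int_\O|u|^{r-2}|\nabla u|^p\le\|u(t)\|_r^r.$$
Let $\chi=\frac n{n-p}$. The Sobolev inequality for $|u|^{(r-\eta)/p}$ and the monotonicity of the norms yield
$\tau\|u(t+\tau)\|_{\chi(r-\eta)}^{r-\eta}\le cr^p\|u(t)\|_r^r$.
We iterate with $r_k=\sx+\chi^k(s-\sx)$, which satisfies $r_{k+1}=\chi(r_k-\eta)$, and with time steps $2^{-k-1}t$. Since $\sum_{k\ge0}\chi^{-k}=n/p$, the estimate follows.
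\end{proof}

\begin{lemma}\label{gris}
Let $v\in W^{2,2}(\O)\cap W_0^{1,2}(\O)$, $g=|\nabla v|$ and $r\ge1$. Let $a,b$ be positive, bounded, piecewise $C^1$ continuous functions on $(0,\infty)$. Assume that $\theta_a(\tau)=\tau a'(\tau)/a(\tau)\in[-\eta,0]$ and $\theta_b(\tau)=\tau b'(\tau)/b(\tau)\in[0,r]$. Then, with $a=a(g)$, $b=b(g)$ and $c=c(p,\O)$,
$$\int_\O\nabla\cdot(a\nabla v)\cdot\nabla\cdot(b\nabla v)\ge\frac{p-1}2\int_\O ab|D^2v|^2-cr^2\int_\O abg^2.$$
\end{lemma}

\begin{proof}
If $X,Y\in W^{1,2}(\O;\R^n)$ are normal to $\pa\O$, then
$$\Big|\int_\O(\nabla\cdot X)(\nabla\cdot Y)-\pa_iX_j\,\pa_jY_i\Big|\le c\int_{\pa\O}|X||Y|.$$
This is \cite[Theorem 3.1.1.1]{Gr} after polarization, with a cut-off at infinity if $\O$ is exterior. We take $X=a\nabla v^k$, $Y=b\nabla v^k$ and sum over $k$. Since $g^{-2}\sum_k(\nabla v^k\cdot\nabla g)^2\le|\nabla g|^2\le|D^2v|^2$, we have
\begin{align*}
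\sum_k\pa_iX_j\,\pa_jY_i&=ab\Big(|D^2v|^2+(\theta_a+\theta_b)|\nabla g|^2+\frac{\theta_a\theta_b}{g^2}\sum_k(\nabla v^k\cdot\nabla g)^2\Big)\\
&\ge ab\big(|D^2v|^2+\theta_a|\nabla g|^2+\theta_b(1+\theta_a)|\nabla g|^2\big)\ge(p-1)ab|D^2v|^2.
\end{align*}
The trace inequality in $W^{1,1}$ bounds $\int_{\pa\O}abg^2$ by $cr\int_\O ab(g^2+g|D^2v|)$. Young's inequality concludes the proof.
\end{proof}

\section{$L^q$ estimates for the time derivative}\label{ut}

\begin{proposition}\label{contr}
Let $p\in(1,2)$ and $q\in[2,q_*(p)]$. If $u,v$ are the solutions with data $u_\circ,v_\circ\in L^2(\O)\cap L^q(\O)$, then for a.e. $t>0$
$$\|u(t)-v(t)\|_q\le\|u_\circ-v_\circ\|_q,\qquad\|u_t(t)\|_q\le\frac2{(2-p)t}\|u_\circ\|_q.$$
\end{proposition}

\begin{proof}
Let $B$ be a symmetric matrix with spectrum in $[m,M]$, $m>0$. Then $|\frac2{M+m}BX-X|\le\frac{M-m}{M+m}|X|$. Hence the angle between $X$ and $BX$ is at most $\arcsin\frac{M-m}{M+m}$.

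Set $w=u-v$ and $\psi=\min\{|w|,L\}^{q-2}w\in V$. Consider a point where $w\ne0$ and $\nabla w\ne0$. Integrating the Jacobian of $\zeta\mapsto|\zeta|^{p-2}\zeta$ along a segment, we write
$$|\nabla u|^{p-2}\nabla u-|\nabla v|^{p-2}\nabla v=B_1\nabla w,\qquad\nabla\psi=B_2\nabla w.$$
Here $B_1,B_2$ are symmetric and positive on $\R^{Nn}$, with $M/m\le\frac1{p-1}$ and $M/m\le q-1$ respectively. So the angle between $B_1\nabla w$ and $B_2\nabla w$ is at most $\arcsin\frac{2-p}p+\arcsin\frac{q-2}q$. This sum is at most $\frac\pi2$ exactly when $(\frac{2-p}p)^2+(\frac{q-2}q)^2\le1$, that is, when $q\le q_*$. Therefore $\int_\O w_t\cdot\psi\le0$. The first estimate follows by integrating in time and letting $L\to\infty$.

We now argue as in \cite{BeC}. The field $\lambda^{-1/\eta}u(\lambda t)$ is the solution with datum $\lambda^{-1/\eta}u_\circ$. Hence $\|u(\lambda t)-u(t)\|_q\le2|\lambda^{-1/\eta}-1|\,\|u_\circ\|_q$. We divide by $|\lambda-1|t$ and let $\lambda\to1$.
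\end{proof}

\section{$L^2$ estimates for $D^2u$}\label{L2}

\begin{proof}[Proof of Theorem \ref{TA}]
We apply Proposition \ref{contr} with initial time $t/2$ and use $\|u\|_q\le\|u\|_2^{2/q}\|u\|_\infty^{1-2/q}$. Lemma \ref{sup} then gives \eqref{utq}. By the same lemma, we may assume $u_\circ\in L^2\cap L^\infty$ in the rest of the proof.

For $\nu\in(0,1)$ let $a(\tau)=\nu+(\nu+\tau^2)^{-\eta/2}$. Choose data $v_\circ\in C_0^\infty(\O)$, uniformly bounded and tending to $u_\circ$ in $L^2$ as $\nu\to0$. Let $v$ be the corresponding solution of
$$v_t=\nabla\cdot(a(g)\nabla v),\qquad g=|\nabla v|,\qquad v=0\ \mbox{ on }\pa\O.$$
The flux is Lipschitz and strongly monotone. Difference quotients therefore give $v_t\in L^\infty(0,T;L^2)\cap L^2(0,T;W_0^{1,2})$ and $v\in L^\infty(0,T;W^{2,2})$. The associated convex energies converge in the sense of Mosco as $\nu\to0$, so $v(t)\to u(t)$ in $L^2$, see \cite[Chapter 3]{At}. It suffices to estimate $v$ uniformly in $\nu$.

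As in Lemma \ref{sup}, $\|v(t)\|_2+\|v(t)\|_\infty\le c$. As for every convex gradient flow, $\|v_t(t)\|_2\le c/t$. Fix $\ve\in(0,1)$. For $t\ge\ve$, the measure $d\mu=ag^2dx$ has mass $-\int v_t\cdot v\le c$.

Let $Y_r=\int_\O g^r$, $r\ge2$. We use Lemma \ref{gris} with $b=\min\{g,L\}^{r-2}$. Its left-hand side equals $-\frac d{dt}\int_\O\int_0^gb(\tau)\tau\,d\tau$. Since $a$ is bounded, Gronwall's lemma shows that all $Y_r$ are locally bounded in time for fixed $\nu$. Letting $L\to\infty$ we get
\be\label{Yr}
Y_r'+\frac{p-1}2\,r\int_\O ag^{r-2}|D^2v|^2\le cr^3\int_\O ag^r.
\ee

We first bound each $Y_r$. Set $I=\int g^rd\mu$. Since $v$ is bounded,
$$I=-\int_\O v\cdot\nabla\cdot(ag^r\nabla v)\le c_rI^{\frac12}\Big(\int_\O ag^{r-2}|D^2v|^2\Big)^{\frac12}.$$
H\"older's inequality for $\mu$ and the bound $a^{-1}\le1+g^\eta$ give $\int ag^r\le cI^{1-2/r}$ and $Y_r\le c(1+I^{1-p/r})$. Thus \eqref{Yr} implies $Y_r'+c_r^{-1}Y_r^{r/(r-p)}\le c_r$ for $t\ge\ve$. Since the exponent exceeds $1$, we obtain $Y_r\le c_r$ for $t\ge2\ve$.

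Next we run Moser's iteration for $t\ge2\ve$, with constants independent of $r$. The set $\{g>1\}$ has bounded measure. On this set $a\le2$, and $a^{-1}$ is bounded in $L^n$. Hence, with $X_r=1+Y_r$,
$$\int_\O ag^r\le cX_r,\qquad\|(g^{r/2}-1)_+\|^2_{W^{1,2n/(n+1)}}\le cX_r+cr^2\int_\O ag^{r-2}|D^2v|^2.$$
By the Sobolev inequality and \eqref{Yr}, with $\chi=\frac n{n-1}$,
$$X_r'+(cr)^{-1}X_{\chi r}^{1/\chi}\le cr^3X_r.$$
Suppose $X_r\le K$ on $[t_0,\infty)$. Then every subinterval of length $\ve r^{-3}$ contains a time at which $X_{\chi r}\le(cr^4K)^\chi$. Since $X_{\chi r}'\le cr^3X_{\chi r}$, the same bound holds on $[t_0+\ve r^{-3},\infty)$ with a larger $c$. Iterating with $r=2\chi^k$ gives $\|\nabla v(t)\|_\infty\le c$ for $t\ge c(n)\ve$.

Finally, Lemma \ref{gris} with $b=1/a$ yields $\|D^2v\|_2\le c\|a^{-1}v_t\|_2+c\|\nabla v\|_2\le c$ for a.e. such $t$. Since $\ve$ is arbitrary, the theorem is proved.
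\end{proof}

\section{H\"older continuity of $u_t$}\label{hol}

In this section and in the next one we assume $\eta\le\eta_0(n,N)$, where $\eta_0$ is decreased finitely many times. In particular $\sx<2$, so that Theorem \ref{TA} applies with $s=2$. The constants $c$ in the lemmas depend only on $n$ and $N$.

We first remove the boundary. Near a boundary point let $\O=\{x_n>\varphi(x')\}$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Denote by $(\nabla\varphi)_\tau$ the mollification at scale $\tau$. The map
$$\Psi(y)=\big(y'-y_n(\nabla\varphi)_{y_n}(y'),\ \varphi(y')+y_n\big),\qquad y_n\ge0,$$
is a $C^{1,1}$ chart with $D\Psi(0)=I$. On $\{y_n=0\}$ the vector $\pa_n\Psi$ is orthogonal to $\pa_i\Psi$ for $i<n$. Hence the pulled-back metric extends by reflection to a Lipschitz metric. Let $\Gamma$ be its inverse matrix. The odd extension of $u\circ\Psi$ is a weak solution of
\be\label{loc}
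u_t=\nabla\cdot A(x,\nabla u)+A(x,\nabla u)\nabla\log J,\qquad A(x,\zeta)=(\zeta\Gamma\cdot\zeta)^{-\eta/2}\zeta\Gamma,
\ee
where $J=(\det\Gamma)^{-1/2}$. Away from $\pa\O$ we take $\Gamma=I$. The form of \eqref{loc} is preserved by the intrinsic scaling
$$u_{Z,\rho,\lambda}(t,x)=\frac{u(t_0+\lambda^\eta\rho^2t,\,x_0+\rho x)}{\lambda\rho},\qquad Z=(t_0,x_0).$$

\begin{definition}
A local solution is a weak solution of \eqref{loc} in $Q_1$ such that $|\Gamma-I|+|\nabla\Gamma|\le\eta$, $|\nabla u|\le2$, $u_t\in L^2(Q_1)$ and $\nabla u_t\in L^1(Q_1)$. It is $\delta$-flat if there is an affine map $\ell:\R^n\to\R^{Nn}$ such that $\sup_{B_1}|\ell|=1$ and $|\nabla u(t,x)-\ell(x)|\le\delta$ a.e. in $Q_1$.
\end{definition}

We record three elementary facts. First, testing with $J\zeta^2u_t$, where $\zeta$ is a cut-off function, shows that every local solution satisfies
\be\label{en}
\|u_t\|_{L^2(Q_{1/2})}\le c.
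\ee
Second, $|A(x,\zeta)-\zeta|+|\nabla_xA(x,\zeta)|+|\nabla\log J|\le c\eta$ for $|\zeta|\le2$. Third, let $2\eta\le\sigma\le\frac12$, $|\xi|,|\zeta|\le2$ and $\xi\ne0$. Then
\be\label{B}
A(x,\zeta)-A(x,\xi)=B(\zeta-\xi),\qquad B=B^T\ge\tfrac12I,\qquad|B-I|\le c_\sigma\eta|\xi|^{-\sigma}.
\ee
Indeed, $|D_\zeta A-I|\le c\eta(1+|\log|\zeta||)|\zeta|^{-\eta}\le c_\sigma\eta|\zeta|^{-\sigma}$, and $\int_0^1|\xi+\tau(\zeta-\xi)|^{-\sigma}d\tau\le c(|\xi|+|\zeta|)^{-\sigma}$.

\begin{lemma}\label{U}
Let $\delta>0$. If $\eta\le\eta_0(n,N,\delta)$, then for every local solution there is a caloric field $v$ in $Q_1$ with $|\nabla u-\nabla v|\le\delta$ a.e. in $Q_{3/4}$.
\end{lemma}

\begin{proof}
Write $u_t-\Delta u=\nabla\cdot G+b$, where $G=A(x,\nabla u)-\nabla u$ and $|G|+|b|\le c\eta$. Let $v$ be the caloric field with the parabolic boundary values of $u$ on $Q_1$. Then $\|\nabla u-\nabla v\|_{L^2(Q_1)}\le c\eta$.

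Let $Z=(t_0,x_0)\in Q_{3/4}$ be a Lebesgue point of $\nabla u$ with respect to the cylinders $Q_r(Z)$. Set
$$r_j=\theta_0^j/4,\qquad\xi_j=(\nabla u)_{Q_{r_j}(Z)},\qquad E_j=\Osc(\nabla u;Q_{r_j}(Z)).$$
We compare $u$ with its caloric replacement in $Q_{r_j}(Z)$. For a small $\theta_0=\theta_0(n,N)$ and any constant $G_0$, the energy estimate and the interior estimates for the heat equation give
$$E_{j+1}\le\tfrac14E_j+c\,(|G-G_0|^2)^{1/2}_{Q_{r_j}(Z)}+c\eta r_j.$$
With $G_0=0$ we get $E_j\le c(4^{-j}+\eta)$. We can thus fix $j_0=j_0(\delta)\ge1$ such that $r_j,E_j\le\delta$ for $j\ge j_0$ and small $\eta$. If $|\xi_j|\ge\delta$, we take instead $G_0=A(x_0,\xi_j)-\xi_j$. Then \eqref{B} with $\sigma=\frac12$ gives $E_{j+1}\le\frac12E_j+r_j$ for small $\eta$.

Now $|\xi_{j+1}-\xi_j|\le cE_j$. So, for $j\ge j_0$, the mean $\xi_j$ moves by at most $c\delta$ in a single step. It also moves by at most $c\delta$ along any block of consecutive indices with $|\xi_j|\ge\delta$. Either all $j\ge j_0$ form one such block, or $|\xi_j|\le c\delta$ for all $j\ge j_0$. In both cases $|\nabla u(Z)-\xi_{j_0}|\le c\delta$. Since $|\xi_{j_0}-\nabla v(Z)|\le cr_{j_0}+c_\delta\eta$, the lemma follows after renaming $\delta$.
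\end{proof}

\begin{lemma}\label{G}
There are $\delta_0,\theta\in(0,\frac14]$, depending only on $n,N$, with the following properties, where flat means $\delta_0$-flat.
\begin{itemize}
\item[\rm(a)] If $u$ is flat, $Z\in\overline Q_{2/3}$ and $0<\rho\le\theta$, then $u_{Z,\rho,\lambda}$ is flat for some $\lambda\in[\rho^2,2]$.
\item[\rm(b)] If $u$ is a local solution with $|\nabla u|\le1$, then either $|\nabla u|\le\theta^{3/2}$ in $Q_\theta$, or $u_{0,\theta,\lambda}$ is flat for some $\lambda\in[\frac12\theta^{3/2},2]$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $\delta_0$ first, then $\theta$, then $\eta_0$. Let $v$ be given by Lemma \ref{U} with $\delta=\delta_0\theta^4$.

(a) Suppose first that $\rho\in[\theta^2,\theta]$. The caloric field $\nabla v-\ell$ is bounded by $2\delta_0$ in $Q_{3/4}$. Adding to $\ell$ the first order spatial Taylor polynomial of this field at $Z=(t_0,x_0)$, we obtain an affine map $\ell'$ with
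$$|\nabla u-\ell'|\le c\delta_0\rho^2\ \mbox{ in }Q_{2\rho}(Z),\qquad|\ell'-\ell|\le c\delta_0\le\tfrac16\ \mbox{ in }B_1.$$
Set $\lambda=\sup_{B_\rho(x_0)}|\ell'|\le2$. An affine map satisfies $\sup_{B_{R\rho}(x_0)}|\ell'|\le R\lambda$ for $R\ge1$. Since $B_1\subset B_{5/3}(x_0)$, we get $\lambda\ge\rho/2$. Hence $|\nabla u-\ell'|\le c\theta\delta_0\lambda\le\delta_0\lambda$ in $Q_{2\rho}(Z)$, and $u_{Z,\rho,\lambda}$ is flat.

Any $\rho\le\theta$ is a product of numbers in $[\theta^2,\theta]$. We iterate, with vertex at the origin after the first step. The factors $\lambda$ multiply, so their product is at least $\rho^2$. By flatness it is at most $(1+\delta_0)/(1-\delta_0)\le2$.

(b) The first order spatial Taylor polynomial $\ell$ of $\nabla v$ at the origin satisfies $|\nabla u-\ell|\le c\theta^2$ in $Q_{2\theta}$. Set $\lambda=\sup_{B_\theta}|\ell|\le2$. If $\lambda<\frac12\theta^{3/2}$, the first alternative holds. Otherwise $c\theta^2\le\delta_0\lambda$, and the second one holds.
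\end{proof}

\begin{lemma}\label{neg}
There is $\sigma_0=\sigma_0(n,N)\in(0,1)$ such that $\int_{Q_{1/2}}|\nabla u|^{-\sigma_0}\le c$ for every flat $u$.
\end{lemma}

\begin{proof}
Fix $t\in(-\frac14,0)$, and let $x\in B_{2/3}$ and $\rho\le\theta$. The field $\nabla u$ is weakly-$*$ continuous in time. So Lemma \ref{G}(a) gives an affine map $\ell$ with
$$\lambda=\sup_{B_\rho(x)}|\ell|\ge\rho^2,\qquad|\nabla u(t)-\ell|\le\lambda/4\ \mbox{ a.e. in }B_\rho(x).$$
The Lipschitz constant of $\ell$ is at most $\lambda/\rho$. Hence $B_\rho(x)$ contains a ball of radius $\rho/8$ on which $|\nabla u(t)|\ge\rho^2/2$.

It follows that there are integers $k_0,l$, depending only on $n,N$, with the following property. Every dyadic cube of side $2^{-k}$, $k\ge k_0$, that meets $B_{1/2}$ contains a dyadic cube of side $2^{-k-l}$ on which $|\nabla u(t)|\ge2^{-2k-3}$. Removing these cubes for $k=k_0,k_0+l,\dots$ we find
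$$\big|\{x\in B_{1/2}:|\nabla u(t,x)|<2^{-2(k_0+jl)-3}\}\big|\le c(1-2^{-nl})^j,\qquad j\ge0.$$
This proves the lemma for small $\sigma_0$.
\end{proof}

\begin{lemma}\label{dec}
If $u$ is flat and $\rho\le\frac18$, then
$$\Osc(u_t;Q_\rho)\le c\big(\rho+\eta\rho^{-\frac{n+2}2}\big)\Osc(u_t;Q_{1/2}).$$
\end{lemma}

\begin{proof}
For small $h>0$ let $w=\frac1h(u(t)-u(t-h))-(u_t)_{Q_{1/2}}$. Set $m=n+3$. We use \eqref{B} with $\xi=\nabla u(t)$ and $\sigma=\sigma_0/m$, together with Lemma \ref{neg}. This gives
$$w_t=\nabla\cdot(B\nabla w)+(B\nabla w)\nabla\log J,\qquad B=B^T\ge\tfrac12I,\qquad\|B-I\|_{L^m(Q_{1/2})}\le c\eta.$$
For fixed $h$ both $\nabla w$ and $B\nabla w$ are bounded, so we may test with $\zeta^2w$. H\"older's inequality and the parabolic Sobolev embedding yield
$$\|w\|_{L^{2+4/n}(Q_r)}+\|\nabla w\|_{L^2(Q_r)}\le\frac c{R-r}\|w\|_{L^{2m'}(Q_R)},\qquad\tfrac14\le r<R\le\tfrac12.$$
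Since $2<2m'<2+\frac4n$, interpolation and the usual iteration on the radii give $\|\nabla w\|_{L^2(Q_{1/4})}\le c\|w\|_{L^2(Q_{1/2})}$.

Thus $w_t-\Delta w=\nabla\cdot G+b$ in $Q_{1/4}$, where $G$ and $b$ have norms at most $c\eta\|w\|_{L^2(Q_{1/2})}$ in $L^l(Q_{1/4})$, $\frac1l=\frac12+\frac1m$. The heat kernel and its gradient are locally in $L^{m'}$, because $m>n+2$. By Young's inequality for convolutions, $w$ differs from a caloric field by at most $c\eta\|w\|_{L^2(Q_{1/2})}$ in $L^2(Q_{1/4})$. Therefore $\Osc(w;Q_\rho)\le c(\rho+\eta\rho^{-(n+2)/2})\|w\|_{L^2(Q_{1/2})}$. We let $h\to0$.
\end{proof}

\begin{proposition}\label{uthol}
Let $u$ solve \eqref{PF} with $u_\circ\in L^2(\O)$. Then $u_t$ is bounded in $[\ve,\infty)\times\overline\O$, and H\"older continuous there with parabolic exponent $\frac15$.
\end{proposition}

\begin{proof}
Consider first a local solution with $|\nabla u|\le1$. We construct local solutions $u_j=u_{0,\rho_j,\lambda_j}$, starting from $\rho_0=\lambda_0=1$. We denote by
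$$D_j=(-\lambda_j^\eta\rho_j^2/4,0)\times B_{\rho_j/2}$$
the cylinder that corresponds to $Q_{1/2}$.

As long as the first alternative of Lemma \ref{G}(b) occurs, we take $\rho_j=\theta^j$ and $\lambda_j=\theta^{3j/2}$. When it first fails, the second alternative provides a flat $u_j$. Up to and including that index, $\rho_j^2\le\lambda_j\le c\rho_j^{3/2}$. By \eqref{en}, for $\eta\le\frac16$,
\be\label{osc}
\Osc(u_t;D_j)\le c\lambda_j^{1-\eta}\rho_j^{-1}\le c\rho_j^{1/4}.
\ee
From then on we use Lemma \ref{G}(a) with a fixed ratio $\rho_*=\rho_{j+1}/\rho_j$. We have $(\lambda_{j+1}/\lambda_j)^\eta\in[\frac12,2]$ for small $\eta$. So, in the variables of $u_j$, the cylinder $D_{j+1}$ fills at least the fraction $2^{-n-3}$ of $Q_{\rho_*}$. Choosing $\rho_*$ and then $\eta_0$ small, we get from Lemma \ref{dec}
$$\Osc(u_t;D_{j+1})\le\rho_*^{1/4}\Osc(u_t;D_j).$$
Together with \eqref{osc}, this gives $\Osc(u_t;D_j)\le c\rho_j^{1/4}$ for all $j$.

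Since $\rho_j^2\le\lambda_j\le2$, the cylinder $D_j$ contains $Q_{r_j}$ with $r_j=\frac12\rho_j^{1+\eta}$, and $|D_j|\le c\rho_j^{-\eta(n+2)}|Q_{r_j}|$. The ratios $r_j/r_{j+1}$ are bounded. For small $\eta$ we conclude that $\Osc(u_t;Q_r)\le cr^{1/5}$ for all $r\le\frac12$.

Now let $u$ solve \eqref{PF}. We cover $\pa\O$ by finitely many charts in which $|\Gamma-I|\le\eta/2$. By Theorem \ref{TA}, there are fixed $\rho,\lambda$ such that, around every point with $t\ge\ve/2$, the field $u_{Z,\rho,\lambda}$ is a local solution with gradient bounded by $1$. Campanato's characterization of H\"older continuity and \eqref{en} complete the proof.
\end{proof}

\section{Higher integrability of $D^2u$}\label{Lq}

We now work at a fixed time. Let $\langle w\rangle_\rho=(|w|^{2n})_{B_\rho}^{1/2n}$. We define the field $m[u]$ by
$$m^k[u]=|\nabla u|^{-2}\sum_l\nabla u^k\cdot D^2u^l\,\nabla u^l,$$
with $m[u]=0$ where $\nabla u=0$. Note that $|m[u]|\le|D^2u|$.

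\begin{lemma}\label{hess}
Let $0<\eta\le\eta_0$, and let $u\in W^{2,2n}(B_1)$ satisfy $\Delta u=\eta\,m[u]+f$. Assume that $\langle D^2u\rangle_1\le K$ and $\langle f\rangle_\rho\le K$ for all $\rho\le1$. Then
$$\langle D^2u\rangle_\rho\le3K\eta^{-2}\qquad\mbox{whenever }0<\rho\le1\mbox{ and }K\rho\ge|\nabla u(0)|.$$
\end{lemma}

\begin{proof}
We may take $K=1$. Fix a radial $\varphi\in C_0^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$. Set
$$F(\rho)=\langle D^2u\rangle_\rho,\qquad S(\rho)=\int D^2u(\rho x)\varphi(x)\,dx.$$
In $B_R$ we split $u$ into the Newtonian potential of $1_{B_R}\Delta u$ and a harmonic field. The Calder\'on-Zygmund inequality gives, for $\tau\le\frac12$,
$$F(\tau R)\le|S(\tau R)|+(c\tau+c_\tau\eta)F(R)+c_\tau.$$
We fix $\tau$ and then $\eta_0$ so that the bracket is at most $\frac12$. It follows that
\be\label{FS}
\sup_{[\rho,1]}F\le2\sup_{[\rho,1]}|S|+c.
\ee
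It is therefore enough to show that $|S(\rho)|<\eta^{-2}$ for $\rho\ge|\nabla u(0)|$.

Suppose this fails for solutions $u_j$ with $\eta_j\to0$. Let $\rho_j\ge|\nabla u_j(0)|$ be the largest radius at which $|S|=\eta_j^{-2}$. Since $|S(\rho)|\le c\rho^{-1/2}$, we have $\rho_j\to0$. Set
$$v_j(x)=\eta_j^2\rho_j^{-2}\big(u_j(\rho_jx)-u_j(0)\big),$$
and let $S_j$ be the averaged Hessian of $v_j$. Then
$$|S_j(1)|=1,\qquad S_j(1)\cdot S_j'(1)\le0,\qquad|\nabla v_j(0)|\le\eta_j^2,\qquad\Delta v_j=\eta_jm[v_j]+f_j.$$
For $1\le R\le1/\rho_j$ we have $\langle f_j\rangle_R\le\eta_j^2$, and $\langle D^2v_j\rangle_R\le3$ by \eqref{FS}. In particular $\Delta v_j\to0$ in $L^{2n}_{\rm loc}$. A subsequence then converges strongly in $W^{2,2n}_{\rm loc}(\R^n)$ to a harmonic field $v$ with $v(0)=0$ and $\nabla v(0)=0$. By Liouville's theorem $v^k=\frac12x\cdot S^kx$, where the $S^k$ are symmetric, trace-free and not all zero.

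Let $M=\sum_k(S^k)^2$. Then $\ker M=\bigcap_k\ker S^k$ has codimension at least two, and
$$|\nabla v|^2=x\cdot Mx,\qquad m^k:=m^k[v]=\frac{S^kx\cdot Mx}{x\cdot Mx}\in W^{1,1}_{\rm loc}(\R^n).$$
Since $\nabla v\ne0$ a.e., we have $m[v_j]\to m[v]$ in $L^1(B_1)$. Let $\psi\in C_0^\infty(B_1)$ satisfy $\nabla\psi=-x\varphi$. Then
$$S_j'(1)=-\int D^2v_j\,\nabla\cdot(x\varphi)=\int D^2v_j\,\Delta\psi=\int\Delta v_j\,D^2\psi.$$
Consequently
\be\label{lim}
0\ge\lim_j\frac{S_j(1)\cdot S_j'(1)}{\eta_j}=\sum_k\int m^k\,S^k\cdot D^2\psi=\int\varphi\sum_kS^kx\cdot\nabla m^k.
\ee
Set $y_k=S^kx$, so that $\sum|y_k|^2=x\cdot Mx$ and $\sum S^ky_k=Mx$. Differentiating $m^k$ we find
\be\label{sign}
\begin{split}
(x\cdot Mx)^2\sum_ky_k\cdot\nabla m^k={}&\sum_k\big[|y_k|^2|Mx|^2-(y_k\cdot Mx)^2\big]\\
&+\sum_k\big[(x\cdot Mx)(y_k\cdot My_k)-(y_k\cdot Mx)^2\big].
\end{split}\ee
Each bracket is a nonnegative polynomial, by the Cauchy-Schwarz inequality. By \eqref{lim} all of them vanish identically. The vectors $y_k$ lie in the range of $M$. So the second line shows that $S^kx$ is parallel to $x$ for every $x$ in that range. Hence $S^k$ is a multiple of the orthogonal projection onto it. Being trace-free, every $S^k$ is zero, a contradiction.
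\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
The statement on $u_t$ is Proposition \ref{uthol}. Below, the constants $K,C,C_q$ may depend on $p,\O,u_\circ,\ve$, but not on the time $t>\ve$ or on the point.

We use the rescaled coordinates of Section \ref{hol}. For a.e. $t$, the field $u(t)$ is in $W^{2,2}(B_1)\cap W^{1,\infty}(B_1)$, and $\nabla\cdot A(x,\nabla u)$ is bounded. If $\chi$ is smooth and vanishes near $0$, then $\chi(|\nabla u|)A(x,\nabla u)\in W^{1,2}$. So the divergence can be expanded by the chain rule a.e. in $\{\nabla u\ne0\}$. On the complement, $D^2u=0$ a.e. We obtain
\be\label{nd}
\Gamma^{ij}\pa_{ij}u=\eta\,m_\Gamma[u]+f_0,\qquad|f_0|\le C.
\ee
Here $m_\Gamma[u]$ is linear in $D^2u$. Its coefficients are smooth in $\Gamma$ and in $\nabla u\ne0$, and homogeneous of degree zero in $\nabla u$. Moreover $m_I=m$, and $f_0=|\nabla u|^\eta u_t$ when $\Gamma\equiv I$.

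In particular $\Delta u=E(x)D^2u+f_0$ with $|E|\le c\eta$. For small $\eta$ the operator $I-ED^2\Delta^{-1}$ is invertible by the same Neumann series in $L^2(\R^n)$ and in $L^{2n}(\R^n)$. After a cut-off we get $\|D^2u\|_{L^{2n}(B_{3/4})}\le C$.

Let $x_0\in B_{1/4}$ be a point with $\nabla u(x_0)\ne0$. After an affine change of variables of bounded distortion, we may assume that $x_0=0$, $\Gamma(0)=I$ and $\langle D^2u\rangle_1\le C$. Then $\Delta u=\eta\,m[u]+f$ with $|f|\le C(1+|x||D^2u|)$. Hence $\langle f\rangle_\rho\le C(1+\rho^{1/2})$, and Lemma \ref{hess} applies with a fixed $K\ge\|\nabla u\|_\infty$. Set
$$\rho=\frac{|\nabla u(0)|}K,\qquad U(y)=\frac{u(\rho y)-u(0)}{K\rho^2}.$$
Then $|\nabla U(0)|=1$ and $\langle D^2U\rangle_1\le3\eta^{-2}$. By Morrey's inequality, $\nabla U$ is bounded in $C^{0,1/2}(B_1)$, and $|\nabla U|\ge\frac12$ in a ball $B_{r_0}$ with $r_0=r_0(n,N,p)$.

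In $B_{r_0}$, equation \eqref{nd} becomes a linear strongly elliptic system for $U$, with uniformly H\"older coefficients and bounded right-hand side. The interior $L^q$ theory gives $\|D^2U\|_{L^q(B_{r_0/2})}\le C_q$ for every $q<\infty$. If $\Gamma\equiv I$, the right-hand side is uniformly H\"older by Proposition \ref{uthol}. Schauder's estimates then bound $D^2U$ in $B_{r_0/2}$.

Thus every point of $B_{1/4}\cap\{\nabla u\ne0\}$ is the center of a ball on which the mean of $|D^2u|^q$ is at most $C_q$. By Besicovitch's covering theorem, $\|D^2u\|_{L^q(B_{1/4})}\le C_q$. If $\Gamma\equiv I$, then $|D^2u|\le C$ a.e. in $B_{1/4}$. This gives the $L^q$ bound near the compact set $\pa\O$, and the $L^\infty$ bound away from it. Interpolating the latter with the $L^2$ bound of Theorem \ref{TA} concludes the proof.
\end{proof}

\section{Loss of regularity at the extinction time}\label{ext}

We consider fields $u=x\,\phi(t,r)$, $r=|x|$. A dot denotes the derivative with respect to $\log r$. Where $\phi>0$ we set $z=-\dot\phi/\phi$ and
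$$W=n-1+(1-z)^2,\qquad P=n-1+(p-1)(1-z),\qquad\omega=1-\frac{\eta(1-z)^2}W\in[p-1,1].$$
Then $|\nabla u|^2=\phi^2W$. With $a=|\nabla u|^{-\eta}$, the system reads $r^2\phi_t=\big(a\phi(1-z)\big)^{\displaystyle\cdot}-(n-1)a\phi z$, that is,
\be\label{rad}
\omega\dot z=-zP-r^2\phi^{\eta-1}W^{\eta/2}\phi_t.
\ee
For $\alpha,\lambda,T>0$ we look for solutions of the form
\be\label{ss}
\tilde\phi(t,r)=\lambda L^\alpha\Phi(r/L),\qquad L^{2+\alpha\eta}=(2+\alpha\eta)\lambda^{-\eta}(T-t).
\ee
In terms of $z=-\dot\Phi/\Phi$ and $R=r^2\Phi^\eta W^{\eta/2}$, equation \eqref{rad} becomes the planar system
\be\label{ode}
\omega\dot z=R(z+\alpha)-zP,\qquad\dot R=R\Big(2-\eta z+\frac{\eta(z-1)}W\dot z\Big).
\ee
The origin is a saddle with eigenvalues $2$ and $-n$. One branch of its unstable manifold lies in $\{z>0,R>0\}$, and along it $z=O(r^2)$ as $r\to0$.

We call $\alpha$ \emph{admissible} if this orbit is bounded. In that case it exists for all $r>0$ and defines a positive decreasing profile $\Phi\in C^1([0,\infty))$. After a shift in $\log r$, $\Phi(0)=1$. Then $x\tilde\phi$ solves the system in $(-\infty,T)\times\R^n$, and $\tilde\phi\to0$ uniformly as $t\to T$.

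\begin{lemma}\label{adm}
{\rm(i)} A number $\alpha\in(0,\frac12]$ is admissible if $n\alpha^2\eta^2\ge16$.

{\rm(ii)} For $n\ge3$ there is $\alpha_n>0$ that is admissible for all $p$ close enough to $1$.
\end{lemma}

\begin{proof}
We trap the orbit below a curve $R=R_D(z):=(z+D(z))P/(z+\alpha)$, $0\le z\le z_1$, where $D(0)>0$. On this curve $\omega\dot z=DP$. So, where $P>0$, the derivative of $\log(R/R_D)$ along \eqref{ode} is
$$H=2-\eta z+\frac{DP}\omega\Big(\frac{\eta(z-1)}W-\frac{1+D'}{z+D}+\frac1{z+\alpha}+\frac{p-1}P\Big).$$
If $H<0$, the orbit cannot reach the curve from below.

(i) Take $D\equiv d=\alpha/3$, and let $z_1$ be the zero of $P$, where the curve meets $\{R=0\}$. We have $p-1\le\omega\le1$, and $P\le n-1\le\omega W$ for $z\ge1$. Hence, with $X=\eta(z+\frac13)$,
$$H\le2+d-(1-d)\eta z-\frac{d(\alpha-d)P}{(z+d)(z+\alpha)}\le\frac{22}9-\frac56X-\frac{2\alpha^2\eta^2P}{9X^2}.$$
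This is negative if $X\ge3$. If $X<3$, then $P\ge n-4/\eta$, so $\alpha^2\eta^2P\ge15$. Since $\frac56X+\frac{10}3X^{-2}\ge\frac52>\frac{22}9$, again $H<0$.

(ii) Take $D=\min\{\frac{z+1}3,\frac{19-z}{12}\}$ and $z_1=19$. On the side $z=19$, $R<R_D$, we have $\dot z<0$. As $p\to1$ and $\alpha\to\infty$, the function $H$ tends, uniformly on $[0,3]$ and on $[3,19]$, to
$$H_0=2-z+D(z-1)-\frac{D(1+D')W}{z+D}.$$
Since $W\ge2+(z-1)^2$,
$$(z+D)H_0\le z(2-z)-D+D^2(z-1)-DD'\big(2+(z-1)^2\big).$$
On $[0,3]$ the right-hand side equals $\frac19(-7z^2+13z-7)<0$. On $[3,19]$ we have $D'=-\frac1{12}$, and the right-hand side is convex in $D\in[0,\frac43]$. Its values at the endpoints are $z(2-z)<0$ and $\frac19(-8z^2+32z-25)<0$. Hence $H<0$ on both pieces for a large $\alpha=\alpha_n$ and all $p$ close to $1$.
\end{proof}

Now let $u$ solve \eqref{PF}, \eqref{datum}. By uniqueness $u(t,Ox)=Ou(t,x)$ for every orthogonal matrix $O$, so $u=x\phi(t,r)$. Since $u\in L^\infty(0,\infty;W_0^{1,p})\cap C([0,\infty);L^2)$, the function $\phi$ is continuous on $[0,\infty)\times(0,1]$ and vanishes at $r=1$. We set $e(\alpha)=\frac\alpha{2+\alpha\eta}$, a strictly increasing function of $\alpha$.

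\begin{lemma}\label{low}
If $\alpha$ is admissible, then $u$ has a finite extinction time $\Tx$, and there is $c>0$ such that
$$\mathcal A(t):=\liminf_{r\to0}\phi(t,r)\ge c\,(\Tx-t)^{e(\alpha)},\qquad0<t<\Tx.$$
\end{lemma}

\begin{proof}
Let $\tilde\phi$ be as in \eqref{ss}, and let $0\le t_0<t_1<T$. We claim that every connected component $\mathcal O$ of $\{\phi\ne\tilde\phi\}$ in $[t_0,t_1]\times(0,1]$ meets $\{t=t_0\}\cup\{r=1\}$. Suppose not. Then $\psi=1_{\mathcal O}(u-x\tilde\phi)$ is a Sobolev function that vanishes for $t=t_0$ and for $r=1$. Its derivatives are those of $u-x\tilde\phi$ multiplied by $1_{\mathcal O}$; the axis $x=0$ is removable since $n\ge2$. Testing the difference of the two systems with $\psi$ gives $\frac d{dt}\|\psi\|_2^2\le0$, by monotonicity. So $\psi=0$, which is absurd.

In particular, if $\phi\le\tilde\phi$ at some time before $T$, the inequality persists, and $u(T)=0$. Taking $L(0)=1$ and $\lambda$ large, we see that $\Tx<\infty$.

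Next let $T\in[\Tx/2,\Tx)$. As $\lambda\to0$ we have $L(0)\to\infty$ and $\lambda L(0)^\alpha\to0$, uniformly in $T$. Since $z=O(r^2)$, we can fix $\lambda$ independently of $T$ so that, at $t=0$,
$$\tilde\phi(0,0)<\phi_\circ(0),\qquad-r\tilde\phi_r/\tilde\phi<8r^2\le-r\phi_\circ'/\phi_\circ\quad\mbox{for }0<r<\tfrac12.$$
Hence there is $r_0$ such that $\phi_\circ-\tilde\phi(0,\cdot)$ is positive on $(0,r_0)$ and negative on $(r_0,1]$. Also $\phi<\tilde\phi$ on $\{r=1\}$.

Let $0<t_1<T$. Since $u(T)\ne0$, there is $r_2$ with $\phi>\tilde\phi$ at $(t_1,r_2)$. By the claim with $t_0=0$, a path in $\{\phi>\tilde\phi\}$ joins this point to $\{0\}\times(0,r_0)$. Suppose that $\phi<\tilde\phi$ at some $(t_1,r_1)$ with $r_1<r_2$. Then a path in $\{\phi<\tilde\phi\}$ joins that point to $\{0\}\times(r_0,1]$ or to $\{r=1\}$. The endpoints of the two paths alternate on the boundary of the rectangle $[0,t_1]\times[0,1]$. So the paths meet, which is impossible.

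Therefore $\phi\ge\tilde\phi$ on $\{t_1\}\times(0,r_2)$, and $\mathcal A(t_1)\ge\lambda L(t_1)^\alpha=c(T-t_1)^{e(\alpha)}$. We let $T\to\Tx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Let $\alpha$ be admissible. By Theorem \ref{TA}, $\Lambda(t)=\sup_{\tau\ge t}\|\nabla u(\tau)\|_\infty$ is bounded for $t\ge\ve$. Moreover $|\phi(t,\cdot)|\le\Lambda(t)$.

Suppose first that $\nabla u\in L^\infty(\ve,\Tx;C^{0,\gamma}(\overline\O))$. Every point of $\O$ lies in a ball of radius $\rho\le1$ contained in $\O$. We test the system on $(t,\Tx)$ with the derivatives of a mollifier supported in such a ball. Since $u(\Tx)=0$, the mollified gradient is at most $c\rho^{-2}(\Tx-t)\Lambda(t)^{p-1}$. Thus
$$\Lambda(t)\le c\rho^\gamma+c\rho^{-2}(\Tx-t)\Lambda(t)^{p-1}.$$
Taking for $\rho^\gamma$ a small fixed multiple of $\Lambda(t)$ gives $\mathcal A(t)\le\Lambda(t)\le c(\Tx-t)^{e(\gamma)}$. By Lemma \ref{low} this forces $\gamma\le\alpha$. By Morrey's embedding, $D^2u\notin L^\infty(\ve,\Tx;L^q)$ if $1-\frac nq>\alpha$.

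Suppose next that $u_t\in L^\infty(\ve,\Tx;L^q)$ with $n<q<\infty$, and set $\gamma=\frac{1-n/q}{p-1}$. Since $|u_t|=r|\phi_t|$, for a.e. $t\in(\ve,\Tx)$ we have
\be\label{two}
\|u(t)\|_q\le c(\Tx-t),\qquad\int_0^\rho r|\phi_t|\,dr\le c\rho^{1-n/q}\quad(\rho\le1).
\ee
Fix such a $t$ with $u(t)\in W^{2,2}(\O)$. Define $\rho$ by $\rho^{1-n/q}=\delta\mathcal A^{p-1}$, where $\delta$ is small and independent of $t$. Near $r=0$ the function $\log\phi$ is bounded. So there are arbitrarily small $r_1$ with $|z(r_1)|\le\delta$ and $\phi(r_1)\ge\frac34\mathcal A$.

Let $[r_1,r_2]\subset[r_1,\rho]$ be the largest interval on which $|z|\le1$ and $\phi\ge\frac12\mathcal A$. There $P/\omega\ge1$, and \eqref{rad} gives
$$r\pa_r|z|+|z|\le c\mathcal A^{1-p}r^2|\phi_t|.$$
Integrating with respect to $dr/r$ and using \eqref{two}, we find
$$|z(r_2)|+\Big|\log\frac{\phi(r_2)}{\phi(r_1)}\Big|\le c\delta.$$
For small $\delta$ this implies $r_2=\rho$. Hence $\phi\ge\frac12\mathcal A$ on $(0,\rho)$, and
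$$\mathcal A^{\eta+2/\gamma}=c\,\mathcal A\rho^{1+n/q}\le c\|u(t)\|_q\le c(\Tx-t).$$
So $\mathcal A(t)\le c(\Tx-t)^{e(\gamma)}$, and again $\gamma\le\alpha$. We have shown that $u_t\notin L^\infty(\ve,\Tx;L^q)$ if $1-\frac nq>\alpha(p-1)$.

Statement (i) now follows from Lemma \ref{adm}(i). Statement (ii) follows from Lemma \ref{adm}(ii), taking $p$ so close to $1$ that also $\alpha_n(p-1)<1-\frac nq$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{At} H. Attouch, \emph{Variational Convergence for Functions and Operators}, Pitman, 1984.
\bibitem{BCDM} A. Kh. Balci, A. Cianchi, L. Diening, V. Maz'ya, A pointwise differential inequality and second-order regularity for nonlinear elliptic systems, Math. Ann. 383 (2022).
\bibitem{BC} H. Beir\~ao da Veiga, F. Crispo, On the global $W^{2,q}$ regularity for nonlinear $N$-systems of the $p$-Laplacian type in $n$ space variables, arXiv:1201.2604.
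\bibitem{BeC} Ph. B\'enilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981.
\bibitem{Bo} V. B\"ogelein, Global gradient bounds for the parabolic $p$-Laplacian system, arXiv:1309.7165.
\bibitem{CiaM} A. Cialdea, V. Maz'ya, Criteria for the $L^p$-dissipativity of systems of second order differential equations, arXiv:math/0602382.
\bibitem{CiM2} A. Cianchi, V. Maz'ya, Global boundedness of the gradient for a class of nonlinear elliptic systems, Arch. Ration. Mech. Anal. 212 (2014).
\bibitem{CiM} A. Cianchi, V. Maz'ya, Second-order regularity for parabolic $p$-Laplace problems, arXiv:1810.08153.
\bibitem{CGM} F. Crispo, C. R. Grisanti, P. Maremonti, Singular $p$-Laplacian parabolic system in exterior domains: higher regularity of solutions and related properties of extinction and asymptotic behavior in time, arXiv:1703.08490.
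\bibitem{CM} F. Crispo, P. Maremonti, Higher regularity of solutions to the singular $p$-Laplacean parabolic system, arXiv:1209.1038.
\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem{Ga} V. A. Galaktionov, \emph{Geometric Sturmian Theory of Nonlinear Parabolic Equations and Applications}, Chapman \& Hall/CRC, 2004.
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{HLZ} X. Hao, Y. Li, Z. Zhao, Local behavior of solutions to inhomogeneous singular parabolic $p$-Laplace equations, arXiv:2609.18815.
\bibitem{IM} T. Iwaniec, J. J. Manfredi, Regularity of $p$-harmonic functions on the plane, Rev. Mat. Iberoam. 5 (1989).
\bibitem{K} J. R. King, Self-similar behaviour for the equation of fast nonlinear diffusion, Philos. Trans. Roy. Soc. London A 343 (1993).
\bibitem{LL} S.-C. Lee, T. Lee, The $C^{p'}$-regularity conjecture near $p=2$, arXiv:2609.09966.
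\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun, K. Zhang, Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity, arXiv:2503.04384.
\bibitem{LS} F. Lin, Z. Shen, Nodal sets and doubling conditions in elliptic homogenization, Acta Math. Sin. (Engl. Ser.) 35 (2019).
\bibitem{Oh} J. Oh, Sharp regularity of $p$-harmonic functions near $p=2$, arXiv:2612.13058.
\bibitem{PZ} M. A. Peletier, H. Zhang, Self-similar solutions of a fast diffusion equation that do not conserve mass, Differential Integral Equations 8 (1995).
\end{thebibliography}

\end{document}
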